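\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A convergent replica solution of the KPZ equation\\ on the line and on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponential moments of the KPZ equation are matrix elements of the propagator of the attractive $\delta$-Bose gas, and the replica series built from them diverges. We prove that a Borel-type transformation in the coupling makes this series convergent and that its sum is the true generating function. The result holds on the line and on the circle, for general initial data and any number of space-time points. In particular, weak noise perturbation theory determines the law of the KPZ equation, and one obtains an explicit formula at finite time on a circle. The proof rests on the analytic continuation of the KPZ equation to all couplings with positive real part.
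\end{abstract}

\section{Introduction}
\label{Section introduction}

A system of $n$ bosons with contact interaction, on the line or on a circle of length $L$, has the Hamiltonian
\begin{equation}
H_{\kappa}=-\sum_{j=1}^{n}\frac{\partial^{2}}{\partial x_{j}^{2}}-2\kappa\sum_{j<k}\delta(x_{j}-x_{k})\;.
\end{equation}
Much of the interest in the attractive case, $\kappa>0$, is due to the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}. Its solution is $\log Z$, where $Z$ solves the It\^o equation
\begin{equation}
\label{SHE}
\partial_{t}Z=\tfrac12\partial_{x}^{2}Z+\sqrt{\kappa}\,\xi Z\;,\qquad Z(0,\cdot)=Z_{0}\;,
\end{equation}
with $\xi$ a space-time white noise. The two models are related by \cite{K87,BC95}
\begin{equation}
\label{moments}
\E\prod_{j=1}^{n}Z(t,x_{j})=\big(\rme^{-tH_{\kappa}/2}Z_{0}^{\otimes n}\big)(x_{1},\ldots,x_{n})\;,
\end{equation}
and the replica method tries to obtain $\E\,\rme^{-sZ(t,x)}$ from the series
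\begin{equation}
\label{replica series}
\sum_{n=0}^{\infty}\frac{(-s)^{n}}{n!}\,\E Z(t,x)^{n}\;.
\end{equation}

The individual terms are well understood. On the line, Tracy and Widom \cite{TW} computed the propagator for $\kappa<0$. Prolhac and Spohn \cite{PS} showed that it is entire in $\kappa$, continued it to $\kappa>0$, and derived from it the completeness of the Bethe eigenfunctions, see also \cite{HO}. The series itself diverges, since $\log\E Z^{n}$ grows as $n^{3}$. It has been resummed formally for a few special initial conditions \cite{CLDR,D,CLD,IS}. The rigorous solutions \cite{ACQ,BCo,BCS,BCFV}, as well as \cite{SS}, avoid (\ref{replica series}) by solving a discrete model and passing to the limit. On the circle much less is available. Brunet and Derrida \cite{BD} used replicas to compute the cumulants for $t\to\infty$, and finite time formulas exist for the periodic KPZ fixed point \cite{P16,BL,BLL}. For the KPZ equation itself we know of no such formula, see the reviews \cite{P24,GK}. Thus one would like to know whether (\ref{replica series}) can be summed at all, by a rule which does not depend on the initial data or on the geometry, and whether the sum is the correct one.

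We show that both answers are positive. The idea is to use the propagator as a function of $\kappa$. After a Borel transformation in $\kappa$ the $n$-th moment grows only exponentially in $n$, so that the sum over $n$ converges. The difficulty is to prove that no information is lost, since a term like $\rme^{-1/\kappa}$ would be invisible. To exclude such terms one has to continue the generating function to complex $\kappa$, with a bound which holds almost up to the imaginary axis. Inserting a complex $\kappa$ in (\ref{SHE}) does not achieve this, because $\Re Z$ then takes large negative values and the bound $|\rme^{-sZ}|\leq1$ is lost. We construct the continuation by a stochastic control argument, which keeps the phase of $Z$ small at a cost independent of the ultraviolet cutoff. Integrability is not used in the proof. Its role is to make the resulting formula explicit.

The relation between the moments and the law of $Z$ has also been studied by Tsai \cite{T} in two dimensions and by Parekh \cite{Pa} in one dimension. They characterize the flow generated by the stochastic heat equation, among flows with independent increments, through a few of its moments. This is a uniqueness statement and provides no formula. Borel summability is classical in constructive field theory \cite{EMS,S}, while for disordered systems it may fail already in zero dimensions \cite{BMMRY}. The kind of domain which we use, slightly smaller than a half-plane in $1/\kappa$, is familiar from the work of Ilyashenko and \'Ecalle \cite{I,E}. Our control argument is a holomorphic relative of the variational method of \cite{BoD,BG}. We also borrow the sewing argument of rough path theory \cite{G,FPM} and the iteration of Rubio de Francia \cite{R}.

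In Section \ref{Section replicas} we recall the properties of the moments and define their Borel transform. The two main theorems are stated in Section \ref{Section results} and proved in Section \ref{Section continuation}. In Section \ref{Section circle} the formula is written out for the sharp wedge on a circle. Estimates on random walk bridges are collected in Appendix \ref{Appendix bridges}.

\section{Replicas and their Borel transform}
\label{Section replicas}

Throughout, $Z_{0}$ is a positive measure. On the circle it is finite, and on the line we assume $Z_{0}([x,x+1])\leq C\rme^{C|x|}$ for some $C$. We fix finitely many points $(t_{i},x_{i})$ with $0<t_{i}\leq T$ and weights $s_{i}\geq0$, and we set, for $\kappa>0$,
\begin{equation}
Y=\sum_{i}s_{i}Z(t_{i},x_{i})\;,\qquad F(\kappa)=\E\,\rme^{-Y}\;,\qquad M_{n}(\kappa)=\E Y^{n}\;.
\end{equation}
As the points and the weights vary, $F(\kappa)$ determines the space-time law of the KPZ equation.

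For equal times $M_{n}$ is given by (\ref{moments}), and for different times by a product of propagators. In either case the Feynman-Kac formula \cite{BC95} reads
\begin{equation}
M_{n}(\kappa)=(\E Y)^{n}\;\mathbf{E}\exp\Big(\kappa\sum_{j<k}L_{j,k}\Big)\;.
\end{equation}
Here $\mathbf{E}$ refers to $n$ independent mixtures of Brownian bridges, $L_{j,k}\geq0$ is the intersection local time of two of them, and $\E Y$ does not depend on $\kappa$. The right hand side is finite for all $\kappa$. Hence $M_{n}$ is entire, as in \cite{PS}, and its Taylor coefficients $M_{n,j}$ are nonnegative.

We will use Nelson's inequality \cite{N}: if $f_{k}$ belongs to the $k$-th Wiener chaos and $p\geq2$, then
\begin{equation}
\label{Nelson}
\Big\|\sum_{k}f_{k}\Big\|_{p}^{2}\leq\sum_{k}(p-1)^{k}\|f_{k}\|_{2}^{2}\;.
\end{equation}
The $k$-th chaos of $Y$ is proportional to $\kappa^{k/2}$. Therefore, for $n\geq1$ and $\kappa\in\mathbb{C}$,
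\begin{equation}
\label{moment bound}
|M_{n}(\kappa)|\leq M_{n}(|\kappa|)\leq M_{2}(n|\kappa|)^{n/2}\;.
\end{equation}

Let
\begin{equation}
\varrho(z)=\tfrac12\big(z+z^{2/3}\big)\;,
\end{equation}
with the principal branch. One has $\varrho(1)=1$ and $|\varrho(z)|\geq|z|/2$ for $|\arg z|\leq\pi$. For fixed $\kappa>0$ and $u>0$ we define
\begin{equation}
\label{Borel moments}
\widehat{M}_{n}(u)=\int_{\mathcal{H}}\frac{\rmd z}{2\pi\rmi z}\,\rme^{uz}\,M_{n}\Big(\frac{\kappa}{\varrho(z)}\Big)\;.
\end{equation}
The Hankel contour $\mathcal{H}$ comes from $-\infty$ below the cut, circles the origin, and returns above the cut. With $z$ in place of $\varrho(z)$, (\ref{Borel moments}) would be the usual Borel transform $\sum_{j}M_{n,j}(\kappa u)^{j}/j!$. Choosing the circle of radius $n+1/u$ and using (\ref{moment bound}), one finds
\begin{equation}
\label{Borel bound}
|\widehat{M}_{n}(u)|\leq4\,(K\rme^{u})^{n}\;,\qquad K=M_{2}(2\kappa)^{1/2}\;.
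\end{equation}
Thus the transformed replica series
\begin{equation}
\label{B}
B(u)=\sum_{n=0}^{\infty}\frac{(-1)^{n}}{n!}\,\widehat{M}_{n}(u)
\end{equation}
converges absolutely, uniformly for bounded $u$. At this stage the only bound on $B$ is doubly exponential in $u$.

\section{The sum of the replica series}
\label{Section results}

For $c>0$ we introduce the domain
\begin{equation}
D_{c}=\big\{\kappa\in\mathbb{C}\setminus\{0\}\;:\;\Re(1/\kappa)\geq c\,(1+|\kappa|^{-2/3})\big\}\;.
\end{equation}
It is tangent to the imaginary axis at $0$, and the $D_{c}$ exhaust the half-plane $\Re\kappa>0$ as $c\to0$. The following two theorems hold both on the line and on the circle.

\begin{theorem}
\label{Theorem analytic}
The function $F$ extends holomorphically to $\Re\kappa>0$, and the extension is bounded on $D_{c}$ for every $c>0$.
\end{theorem}

\begin{theorem}
\label{Theorem sum}
For every $\kappa>0$ one has
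\begin{equation}
\label{main formula}
\E\,\rme^{-Y}=\int_{0}^{\infty}\rmd u\,\rme^{-u}\sum_{n=0}^{\infty}\frac{(-1)^{n}}{n!}\int_{\mathcal{H}}\frac{\rmd z}{2\pi\rmi z}\,\rme^{uz}\,M_{n}\Big(\frac{\kappa}{\varrho(z)}\Big)\;.
\end{equation}
The sum over $n$ converges absolutely, and its value $B(u)$ satisfies $\int_{0}^{\infty}\rme^{-au}|B(u)|\,\rmd u<\infty$ for every $a>0$.
\end{theorem}

A formal exchange of the sum with the integral over $u$ leads back to (\ref{replica series}). So the divergence of the replica series is cured by performing these two operations in the proper order. On the line the integrand of (\ref{main formula}) is explicit, since the contour integral for the propagator in \cite{PS}, Eq.~(4.1), holds for complex $\kappa$ once the contours are more than $|\kappa|$ apart. The circle is treated in Section \ref{Section circle}.

Theorem \ref{Theorem sum} can also be read as a statement on perturbation theory. Let us truncate the replica series at $n\approx1/\kappa$. By (\ref{moment bound}) the error is smaller than any power of $\kappa$, and for $n\leq1/\kappa$ the Taylor remainder of order $j$ of $M_{n}$ is at most $(n\kappa)^{j}M_{n}(1/n)\leq(n\kappa)^{j}C^{n}$. Hence $F$ has the weak noise expansion $F(\kappa)\sim\sum_{j}F_{j}\kappa^{j}$, with $F_{j}=\sum_{n}(-1)^{n}M_{n,j}/n!$. Since the $M_{n,j}$ are nonnegative, the proof of (\ref{Borel bound}) allows us to reorder (\ref{B}) in powers of $\kappa$. One obtains, for all $\kappa>0$,
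\begin{equation}
F(\kappa)=\int_{0}^{\infty}\rmd u\,\rme^{-u}\sum_{j=0}^{\infty}F_{j}\,\kappa^{j}\,b_{j}(u)\;,\qquad b_{j}(u)=\int_{\mathcal{H}}\frac{\rmd z}{2\pi\rmi z}\,\frac{\rme^{uz}}{\varrho(z)^{j}}\;.
\end{equation}
In this sense the KPZ equation has no nonperturbative corrections.

\section{Analytic continuation from \texorpdfstring{$\kappa>0$ to $\Re\kappa>0$}{positive to complex coupling}}
\label{Section continuation}

Most of this section is devoted to a bound for a lattice polymer on the circle. From it we deduce Theorem \ref{Theorem analytic}, and then Theorem \ref{Theorem sum}. Up to the end of Section \ref{Subsection control}, and in the appendix, the constants $c,C>0$ depend only on $T$ and on a lower bound for $L$.

\subsection{The lattice polymer}
\label{Subsection lattice}

Let $q$ be the probability law on $\Z$ proportional to $\rme^{-x^{2}/2}$ and let $\sigma^{2}$ be its variance. The convolution with $q$ is also written $q$. For a large integer $W$ we set
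\begin{equation}
\ell=L/W\;,\qquad N=\lceil T/(\sigma\ell)^{2}\rceil\;,\qquad v=\kappa\sigma^{2}\ell\;,
\end{equation}
so that $W\geq c\sqrt{N}$. Functions on $\Z_{W}$ are identified with periodic functions on $\Z$, and $\|\cdot\|$ is the norm of $\ell^{2}(\Z_{W})$. For $\kappa>0$ let the $X_{k}(x)$, $1\leq k\leq N$, $x\in\Z_{W}$, be independent with law
\begin{equation}
\mu_{v}(\rmd X)=(2\pi v)^{-1/2}\,\rme^{-(X+v/2)^{2}/2v}\,\rmd X\;.
\end{equation}
The lattice partition function is defined by $Z_{k}=\rme^{X_{k}}qZ_{k-1}$, starting from the function $\ell^{-1}Z_{0}([\ell x,\ell x+\ell))$. Rounding $t_{i}/(\sigma\ell)^{2}$ and $x_{i}/\ell$ to integers, $Y$ becomes $Y^{W}=\sum_{k=1}^{N}\langle f_{k},Z_{k}\rangle$ with $f_{k}\geq0$. We write $F^{W}(\kappa)=\E\exp(-Y^{W})$.

For $\kappa>0$ one has $F^{W}(\kappa)\to F(\kappa)$ as $W\to\infty$. This is the intermediate disorder limit of \cite{AKQ}. Indeed, $Y^{W}$ is a multilinear polynomial in the independent centered variables $(\rme^{X_{k}(x)}-1)/\sqrt{v}$, whose variance tends to $1$ and whose fourth moment is bounded. By \cite{CSZ}, Theorem 2.3, such a polynomial converges in law to the corresponding Wiener chaos series, provided the rescaled kernels converge in $L^{2}$ and the terms of high degree are uniformly small in $L^{2}$. The kernels are products of transition probabilities, so both conditions follow from the local limit theorem and the Gaussian bound (\ref{local limit}). The same argument applies to the polymer on $\Z$ and the equation on the line.

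For $\Re\kappa>0$ we put
\begin{equation}
\varepsilon=\Re\kappa/|\kappa|\;,\qquad A=(2+L)(2+|\kappa|)/\varepsilon\;.
\end{equation}
Then $\mu_{v}$ is a complex measure on $\mathbb{R}$ with total variation at most $\varepsilon^{-1/2}\rme^{|v|/8\varepsilon}$. Since $Y^{W}\geq0$ for real $X$, the integral defining $F^{W}$ is holomorphic for $\Re\kappa>0$. Taking absolute values loses a factor for each of the $NW$ lattice points, but this loss is not real.

\begin{proposition}
\label{Proposition bound}
For $W$ large enough, locally uniformly in $\Re\kappa>0$,
\begin{equation}
\label{main bound}
\log|F^{W}(\kappa)|\leq2+C\,L\,|\kappa|^{3}\varepsilon^{-7}\log^{4}A\;.
\end{equation}
\end{proposition}

The proof goes as follows. We drive the polymer with a complex noise, and add a damping which pulls it towards a noiseless solution, so that its phase remains small. It\^o's formula shows that the damping can be paid for, at the price of a real potential on which there is no information beyond its $\ell^{2}$ norm. We therefore start by estimating how much an arbitrary real potential can amplify the effect of the complex noise.

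\subsection{Complex noise in a real potential}
\label{Subsection potential}

Time intervals are sets of integers $I=(a,b]\subset(0,N]$. We denote by $P=P_{I}^{y,x}$ the law of the random walk $\gamma$ on $\Z$, with steps distributed as $q$, conditioned on $\gamma_{a}=y$ and $\gamma_{b}=x$. Given $R\geq W$, let $\nu_{I}(\gamma)$ be the maximal number of disjoint subintervals of $I$ on which the increment of $\gamma$ exceeds $R$ in absolute value.

\begin{lemma}
\label{Lemma bridge}
(i) For $a<j<b$, let $s=(j-a)(b-j)/(b-a)$ and $\bar{z}=y+(x-y)(j-a)/(b-a)$. Then
\begin{equation}
\label{bridge bound}
P(\gamma_{j}=z)\leq Cs^{-1/2}\rme^{-c(z-\bar{z})^{2}/s}\;.
\end{equation}
(ii) Let $\chi_{j}$, $j\in I$, be real periodic functions with $\sum_{j}\|\chi_{j}\|^{2}\leq\Gamma$, and let $R=C_{0}W(1+\sqrt{N}\,\Gamma)$ with $C_{0}$ large enough. Consider the walk on $I$ with $\gamma_{b}$ fixed, conditioned on $\gamma_{a}$ modulo $W$ and weighted by $\exp\sum_{j\in I}\chi_{j}(\gamma_{j})$. Under this law the mean of $\rme^{\nu_{I}}$ is at most $2$.
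\end{lemma}

The complex noise is $\omega_{k}(x)=\exp(\sqrt{v}\,g_{k}(x)-v/2)$, with $g_{k}(x)$, $x\in\Z_{W}$, independent standard real Gaussians. We set
\begin{equation}
\omega_{I}(\gamma)=\prod_{j\in I}\omega_{j}(\gamma_{j})\;,\qquad\varphi_{I}(y,x)=E_{P}\,\omega_{I}-1\;.
\end{equation}
On short intervals $\varphi_{I}$ is uniformly small.

\begin{lemma}
\label{Lemma noise}
There are constants $c_{0},p_{0}>0$ with the following property. Let $0<\delta\leq1$, $p\geq p_{0}$ and $R\geq W$. Define $\tau$ by
\begin{equation}
\label{tau}
p\,|v|\sqrt{\tau}=c_{0}\delta^{2}\;,
\end{equation}
and assume $\tau\geq1$. Then, outside an event of probability at most $CNWR\,\tau^{-2}\rme^{-p}$, all intervals with $|I|\leq\tau$ satisfy
\begin{equation}
\label{good noise}
|\varphi_{I}(y,x)|\leq\delta_{I}\max(1,|x-y|/R)\quad\text{for all }x,y\in\Z\;,\qquad\delta_{I}=\delta\,(|I|/\tau)^{1/8}\;.
\end{equation}
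\end{lemma}

Both lemmas are proved in Appendix \ref{Appendix bridges}. The rest of this subsection is deterministic. Let $V_{j}(x)$ be real and periodic in $x$, and let $Q=Q_{I}^{y,x}$ be the probability measure proportional to $\rme^{\Phi}P$, with $\Phi=\sum_{a<j<b}V_{j}(\gamma_{j})$. We introduce the maximal function in space and its sum along the path,
\begin{equation}
\cM f(x)=\sup_{r\in\Z,\,r\geq0}\frac{1}{2r+1}\sum_{|z-x|\leq r}|f(z)|\;,\qquad m_{I}(\gamma)=\sum_{a<j<b}\cM V_{j}(\gamma_{j})\;.
\end{equation}
A negative potential can deflect the path without being visited by it. The next lemma shows that it is still detected by $m_{I}$.

\begin{lemma}
\label{Lemma TV}
The total variation distance between $Q$ and $P$ is at most $C\,E_{Q}m_{I}$.
\end{lemma}

\begin{proof}
Let $\alpha_{P}$ and $\alpha_{Q}$ be the means of $\sum_{a<j<b}|V_{j}(\gamma_{j})|$ under $P$ and $Q$. If $E_{P}\rme^{\Phi}\geq1$, the distance is $E_{Q}(1-\rmd P/\rmd Q)_{+}\leq E_{Q}(1-\rme^{-\Phi})_{+}\leq\alpha_{Q}$. Otherwise it is $E_{P}(1-\rmd Q/\rmd P)_{+}\leq E_{P}(1-\rme^{\Phi})_{+}\leq\alpha_{P}$. So the distance is at most $\min(1,\max(\alpha_{P},\alpha_{Q}))$.

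Put $d_{j}(z)=|z-\bar{z}|/\sqrt{s}$ in the notation of (\ref{bridge bound}). For any $z$ and $k\geq1$, the sum of $|V_{j}|$ over $\{d_{j}\leq k\}$ is at most $C\sqrt{s}\,(k+d_{j}(z))\,\cM V_{j}(z)$. Hence (\ref{bridge bound}) yields
\begin{equation}
\label{maximal}
E_{P}|V_{j}(\gamma_{j})|\leq C(1+d_{j}(z))\,\cM V_{j}(z)\qquad\text{for all }z\in\Z\;.
\end{equation}
The relative entropy of $Q$ with respect to $P$ equals $E_{Q}\Phi-\log E_{P}\rme^{\Phi}\leq\alpha_{Q}+\alpha_{P}$. Since $E_{P}\rme^{d_{j}(\gamma_{j})}\leq C$, the entropy inequality gives $E_{Q}d_{j}(\gamma_{j})\leq C+\alpha_{P}+\alpha_{Q}$. We divide (\ref{maximal}) by $1+d_{j}(z)$, average over $z=\gamma_{j}$ under $Q$, and apply Jensen's inequality. After summing over $j$,
\begin{equation}
E_{Q}m_{I}\geq\frac{c\,\alpha_{P}}{1+\alpha_{P}+\alpha_{Q}}\;.
\end{equation}
One also has $E_{Q}m_{I}\geq\alpha_{Q}$. The two bounds imply $E_{Q}m_{I}\geq c\min(1,\max(\alpha_{P},\alpha_{Q}))$.
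\end{proof}

\begin{lemma}
\label{Lemma sewing}
Assume (\ref{good noise}) for all subintervals of $I$ of length at most $\tau$. Then, for every $V$ and all endpoints,
\begin{equation}
\label{sewing}
|E_{Q}\,\omega_{I}-1|\leq E_{Q}\exp\big(C\delta\,(1+|I|/\tau+m_{I}+\nu_{I})\big)-1\;.
\end{equation}
\end{lemma}

\begin{proof}
Let first $|I|\leq\tau$. We bisect $I$ repeatedly down to unit intervals, cutting $J$ into halves $J'$, $J''$ whose lengths differ by at most one. An interval $J$ is called \textit{fast} if $|J|\geq2$ and the increment of $\gamma$ over $J$ exceeds $R$ in absolute value. We set $h_{J}=1$ if $J$ is fast and $h_{J}=1+\varphi_{J}$ otherwise. This is a function of the positions of $\gamma$ at the two ends of $J$. It satisfies $|h_{J}-1|\leq\delta_{J}$, also for $|J|=1$, since then $\varphi_{J}(y,x)$ does not depend on $y$. Let $\iota_{J}$ be the indicator that at least one of $J,J',J''$ is fast. We claim that
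\begin{equation}
\label{germ}
|E_{Q_{J}}h_{J'}h_{J''}-h_{J}|\leq E_{Q_{J}}\Theta_{J}\;,\qquad\Theta_{J}=C\delta_{J}\,(m_{J}+\iota_{J}+|J|/N)\;.
\end{equation}

If $J$ is fast this follows from $|h_{J'}h_{J''}-1|\leq3\delta_{J}$. Otherwise $h_{J}=E_{P_{J}}(1+\varphi_{J'})(1+\varphi_{J''})$ by the Markov property. The product differs from $h_{J'}h_{J''}$ only if $\iota_{J}=1$, and then by at most $C\delta_{J}(1+d^{2}/R^{2})$, where $d$ is the distance of the midpoint of the path from the straight line. By (\ref{bridge bound}), $E_{P_{J}}d^{2}/R^{2}\leq C|J|/N$. Thus
\begin{equation}
|E_{P_{J}}h_{J'}h_{J''}-h_{J}|\leq C\delta_{J}\,(E_{P_{J}}\iota_{J}+|J|/N)\;.
\end{equation}
By Lemma \ref{Lemma TV}, replacing $P_{J}$ by $Q_{J}$ on both sides costs at most $C\delta_{J}E_{Q_{J}}m_{J}$. This proves (\ref{germ}).

We define $\Psi_{J}=0$ for $|J|=1$ and $\Psi_{J}=(1+\delta_{J})(\Psi_{J'}+\Psi_{J''})+\Theta_{J}$ otherwise, and show by induction that
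\begin{equation}
\label{induction}
|E_{Q_{J}}\omega_{J}-h_{J}|\leq E_{Q_{J}}\rme^{\Psi_{J}}-1\;.
\end{equation}
For $|J|=1$ both sides vanish. Under $Q_{J}$, given the midpoint, the two halves of the path are independent with laws $Q_{J'}$ and $Q_{J''}$. If $\alpha'$, $\alpha''$ denote the right hand sides of (\ref{induction}) for the halves, then
\begin{equation}
|E_{Q_{J'}}\omega_{J'}\,E_{Q_{J''}}\omega_{J''}-h_{J'}h_{J''}|\leq(1+\delta_{J})\big((1+\alpha')(1+\alpha'')-1\big)\;.
\end{equation}
We average over the midpoint and add (\ref{germ}). Since $(1+\delta_{J})(\rme^{\psi}-1)+\theta\leq\rme^{(1+\delta_{J})\psi+\theta}-1$ for $\psi,\theta\geq0$, (\ref{induction}) follows.

The intervals of generation $k$ are disjoint and have $\delta_{J}\leq\delta(2/3)^{k/8}$. Hence the product of the factors $1+\delta_{J}$ along any branch is bounded, and in each generation the sum of $m_{J}+\iota_{J}+|J|/N$ is at most $m_{I}+2\nu_{I}+1$. Thus $\Psi_{I}\leq C\delta(1+m_{I}+\nu_{I})$, which gives (\ref{sewing}).

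A longer interval is cut into at most $1+2|I|/\tau$ pieces of length at most $\tau$. One conditions on the junctions and uses $|\prod_{i}a_{i}-1|\leq\prod_{i}(1+|a_{i}-1|)-1$.
\end{proof}

\subsection{Control of the phase}
\label{Subsection control}

For $Z\in\mathbb{C}^{W}$ with $\Re Z(x)>0$ for all $x$, and for $0\leq r\leq1$, we define $U_{N+1}=1$ and
\begin{equation}
U_{k}(r,Z)=\int_{\mathbb{R}^{W}}\rme^{-\langle f_{k},\rme^{X}Z\rangle}\,U_{k+1}\big(0,q(\rme^{X}Z)\big)\,\mu_{(1-r)v}^{\otimes W}(\rmd X)\;,
\end{equation}
with $\mu_{0}$ the point mass at $0$. Then $F^{W}(\kappa)=U_{1}(0,qZ_{0})$, where we may assume $Z_{0}\neq0$. The $U_{k}$ are holomorphic in $Z$, and the bound on the total variation gives $\log|U_{k}|\leq N^{2}$ for large $W$. They satisfy
\begin{equation}
\label{Kolmogorov}
\partial_{r}U_{k}+\frac{v}{2}\sum_{x}Z(x)^{2}\frac{\partial^{2}U_{k}}{\partial Z(x)^{2}}=0\;,\qquad|U_{k}(1,Z)|\leq|U_{k+1}(0,qZ)|\;.
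\end{equation}
Let $\mathcal{C}_{\theta}$ be the convex cone of vectors with nonzero entries and $|\arg Z(x)|\leq\theta$ for all $x$. We set
\begin{equation}
S(\theta)=\max_{k}\sup_{Z\in\mathcal{C}_{\theta}}\log_{+}|U_{k}(0,Z)|\;.
\end{equation}
The main step is an inequality by which the crude bound $S\leq N^{2}$ improves itself.

\begin{lemma}
\label{Lemma recursion}
Let $0\leq\theta<\theta'\leq\pi/4$ and $N^{-1/8}\leq\delta\leq c_{1}\min(\varepsilon,\theta'-\theta)$, with $c_{1}$ a small constant. Then, for $W$ large enough,
\begin{equation}
\label{recursion}
S(\theta)\leq2+C\,\frac{L|\kappa|^{3}}{\varepsilon\,\delta^{6}}\,\log^{4}\frac{A\,(2+S(\theta'))}{\delta}\;.
\end{equation}
The threshold for $W$ does not depend on $\theta,\theta',\delta$ and is locally uniform in $\kappa$.
\end{lemma}

\begin{proof}
We write $S'=S(\theta')$ and choose
\begin{equation}
\Gamma=8|v|S'/\varepsilon\;,\qquad p=C_{1}\log\big(A(2+S')/\delta\big)\;,
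\end{equation}
with $R$ as in Lemma \ref{Lemma bridge} and $\tau$ as in (\ref{tau}). Since $p=O(\log N)$ and $|v|=O(N^{-1/2})$, one has $\tau\geq1$ for large $W$. If $C_{1}$ is large, the exceptional event of Lemma \ref{Lemma noise} has probability at most
\begin{equation}
\label{failure}
CL^{2}|\kappa|^{4}\,(1+|\kappa|S'/\varepsilon)\,\delta^{-8}p^{4}\rme^{-p}\leq1/(1+S')\;.
\end{equation}

By the Hardy-Littlewood inequality, $\|\cM f\|\leq A_{0}\|f\|$ with $A_{0}\geq1$ independent of $W$. Following \cite{R}, we associate to $\zeta\in\mathbb{R}^{W}$ the function
\begin{equation}
\Lambda[\zeta]=\tau^{-1}+\sum_{i=0}^{\infty}(2A_{0})^{-i}\cM^{i}|\zeta|\;.
\end{equation}
It is Lipschitz in $\zeta$ and satisfies
\begin{equation}
\label{Lambda}
\Lambda\geq\tau^{-1}+|\zeta|\;,\qquad\cM\Lambda\leq2A_{0}\Lambda\;,\qquad\|\Lambda\|^{2}\leq2W\tau^{-2}+8\|\zeta\|^{2}\;.
\end{equation}

\medskip\noindent\textit{The controlled process.}
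Fix $k_{0}$ and $Z^{*}\in\mathcal{C}_{\theta}$ with $|U_{k_{0}}(0,Z^{*})|>1$. We construct two processes $Z$ and $w$, both starting from $Z^{*}$, which run through the steps $k=k_{0},\ldots,N$. During step $k$ the time $r$ goes from $0$ to $1$. With $\eta=Z/w$, the equations at each site are
\begin{equation}
\label{SDE}
\rmd w=\zeta w\,\rmd r\;,\qquad\rmd\eta=\sqrt{v}\,\eta\,\rmd\beta_{k}+\Lambda[\zeta]\,(1-\eta)\,\rmd r\;.
\end{equation}
Here the $\beta_{k}(r,x)$ are independent real Brownian motions, and
\begin{equation}
\zeta=\frac{2|v|^{2}}{\Re v}\,\Re G\;,\qquad G(x)=\frac{Z(x)}{U_{k}(r,Z)}\,\frac{\partial U_{k}(r,Z)}{\partial Z(x)}\;.
\end{equation}
In this proof $Z_{k}$ and $w_{k}$ denote the values at $r=1$. The next step starts from $qZ_{k}$ and $qw_{k}$. We write $\chi_{k}$ and $\Lambda_{k}$ for the integrals of $\zeta$ and $\Lambda[\zeta]$ over step $k$, and
\begin{equation}
\omega_{k}^{r',r}=\exp\big(\sqrt{v}\,(\beta_{k}(r)-\beta_{k}(r'))-v(r-r')/2\big)\;,\qquad\omega_{k}=\omega_{k}^{0,1}\;.
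\end{equation}
The process is stopped as soon as one of the following happens:
\begin{itemize}
\item[(a)] $|U_{k}(r,Z)|\leq1$;
\item[(b)] $|\omega_{k}^{r',r}(x)-1|=\delta$ for some $x$ and some $r'\leq r$;
\item[(c)] at the start of step $k+1$, (\ref{good noise}) fails for some $I\subset(k_{0},k]$ with $|I|\leq\tau$;
\item[(d)] at the start of step $k+1$, $\sum_{j\leq k}\|\chi_{j}\|^{2}>\Gamma$.
\end{itemize}
Since $U_{N+1}=1$, it stops at the latest after step $N$. By Cauchy's estimates, $G$ is bounded and Lipschitz in $\log Z$ as long as $Z\in\mathcal{C}_{\pi/3}$ and $|U_{k}|\geq1/2$. So the process is well defined until it is stopped or leaves this cone. We now show that it does not leave.

\medskip\noindent\textit{The phase remains small.}
Since $\zeta$ is real, $w$ stays in $\mathcal{C}_{\theta}$. We claim that, during each step and up to the stopping time,
\begin{equation}
\label{eta}
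|\eta(x)-1|\leq C\delta\qquad\text{for all }x\;.
\end{equation}
For $c_{1}$ small this implies $Z\in\mathcal{C}_{\theta'}$, a property which is preserved by $q$.

Solving the linear equation for $\eta$ shows that $\eta(r)$ is a convex combination of $\omega_{k}^{0,r}\eta(0)$ and of the $\omega_{k}^{r',r}$. In view of (b), it suffices to prove (\ref{eta}) at the start of a step $k+1>k_{0}$ at which the process is not stopped. The same solution formula gives $w_{j}=\rme^{\chi_{j}}qw_{j-1}$ and
\begin{equation}
Z_{j}=\rme^{\chi_{j}}\big(\rme^{-\Lambda_{j}}\omega_{j}\,qZ_{j-1}+(1-\rme^{-\Lambda_{j}})\,\widetilde{\omega}_{j}\,qw_{j-1}\big)\;,\qquad k_{0}<j\leq k\;,
\end{equation}
together with $Z_{k_{0}}=\widetilde{\omega}_{k_{0}}w_{k_{0}}$, where $|\widetilde{\omega}_{j}-1|\leq\delta$. We iterate, and sum over the paths $(\gamma_{j})_{k_{0}\leq j\leq k}$ in $\Z$ with $\gamma_{k}=x$. Define
\begin{equation}
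\mathsf{w}(\gamma)=w_{k_{0}}(\gamma_{k_{0}})\prod_{k_{0}<j\leq k}\rme^{\chi_{j}(\gamma_{j})}q(\gamma_{j}-\gamma_{j-1})\;,\qquad\Sigma_{s}=\sum_{s<j\leq k}\Lambda_{j}(\gamma_{j})\;,
\end{equation}
and $\pi_{s}=\rme^{-\Sigma_{s}}-\rme^{-\Sigma_{s-1}}$ for $k_{0}\leq s\leq k$, with the convention $\Sigma_{k_{0}-1}=\infty$. The $\pi_{s}$ are nonnegative and sum to one, and $w_{k}(x)=\sum_{\gamma}\mathsf{w}(\gamma)$. One finds
\begin{equation}
\label{path expansion}
Z_{k}(x)-w_{k}(x)=\sum_{s=k_{0}}^{k}\sum_{\gamma}\mathsf{w}(\gamma)\,\pi_{s}\,\big(\widetilde{\omega}_{s}(\gamma_{s})\,\omega_{(s,k]}(\gamma)-1\big)\;.
\end{equation}

Let us fix $s$ and the path up to time $s$. As a function of the rest of the path, $\mathsf{w}\pi_{s}$ is proportional to the measure $Q$ on $I=(s,k]$ for the real potential $V_{j}=\chi_{j}-\Lambda_{j}$. The first two inequalities in (\ref{Lambda}) are preserved by the integration over $r$. They give $\cM V_{j}\leq4A_{0}\Lambda_{j}$, and hence $|I|/\tau+m_{I}\leq C\Sigma_{s}$. In other words, the damping dominates the amplification along every path. By Lemma \ref{Lemma sewing}, with $\nu=\nu_{(k_{0},k]}$,
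\begin{equation}
|Z_{k}(x)-w_{k}(x)|\leq\sum_{\gamma}|\mathsf{w}(\gamma)|\sum_{s}\pi_{s}\big(\rme^{C\delta(1+\Sigma_{s}+\nu)}-1\big)\leq\sum_{\gamma}|\mathsf{w}(\gamma)|\Big(\frac{\rme^{C\delta(1+\nu)}}{1-C\delta}-1\Big)\;,
\end{equation}
where we used $\sum_{s}\pi_{s}\rme^{C\delta\Sigma_{s}}\leq\int_{0}^{\infty}\rme^{-(1-C\delta)a}\,\rmd a$. Since (d) has not occurred, Lemma \ref{Lemma bridge} (ii) shows that $\rme^{\nu}$ has mean at most $2$ under the normalized weights $|\mathsf{w}|$. By Jensen's inequality the right hand side is at most $C\delta\sum_{\gamma}|\mathsf{w}(\gamma)|$. All $\mathsf{w}(\gamma)$ have their argument in $[-\pi/4,\pi/4]$, so $|Z_{k}-w_{k}|\leq C\delta|w_{k}|$. For the same reason $q|w_{k}|\leq\sqrt{2}\,|qw_{k}|$. This proves (\ref{eta}).

\medskip\noindent\textit{The cost of the damping.}
By (\ref{SDE}), $\rmd Z=Z(\sqrt{v}\,\rmd\beta_{k}+(\zeta+\vartheta)\,\rmd r)$ with $\vartheta=\Lambda[\zeta](1/\eta-1)$. It\^o's formula and (\ref{Kolmogorov}) show that $\log|U_{k}(r,Z)|$ has the drift
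\begin{equation}
\mathcal{D}=\sum_{x}\Big(\zeta\Re G+\Re(\vartheta G)-\tfrac12\Re(vG^{2})\Big)\;.
\end{equation}
Write $v=v_{1}+\rmi v_{2}$ and $G=G_{1}+\rmi G_{2}$. Then
\begin{equation}
-\tfrac12\Re(vG^{2})\geq\frac{v_{1}}{4}G_{2}^{2}-\Big(\frac{v_{1}}{2}+\frac{v_{2}^{2}}{v_{1}}\Big)G_{1}^{2}\;,\qquad\Re(\vartheta G)\geq-\frac{v_{1}}{4}|G|^{2}-\frac{|\vartheta|^{2}}{v_{1}}\;.
\end{equation}
This is where $\Re\kappa>0$ is essential. With our choice of $\zeta$, and $|\vartheta|\leq C\delta\Lambda[\zeta]$ from (\ref{eta}),
\begin{equation}
\mathcal{D}\geq\frac{1}{v_{1}}\Big(\frac{\varepsilon^{2}}{4}\|\zeta\|^{2}-\|\vartheta\|^{2}\Big)\geq\frac{\varepsilon}{8|v|}\|\zeta\|^{2}-\frac{C\delta^{2}W}{\tau^{2}v_{1}}\;.
\end{equation}
The second inequality uses (\ref{Lambda}) and $\delta\leq c_{1}\varepsilon$. Between two steps $|U|$ does not decrease, by (\ref{Kolmogorov}). Optional stopping yields
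\begin{equation}
\log|U_{k_{0}}(0,Z^{*})|\leq\E\Big[\log|U|_{\mathrm{stop}}-\frac{\varepsilon}{8|v|}\int^{\mathrm{stop}}\|\zeta\|^{2}\Big]+\frac{C\delta^{2}NW}{\tau^{2}v_{1}}\;.
\end{equation}

In case (a) the bracket is nonpositive. The same holds in case (d), because $\log|U|\leq S'$ and $\int\|\zeta\|^{2}\geq\sum_{j}\|\chi_{j}\|^{2}>\Gamma$. In case (c) the bracket is at most $S'$, which contributes at most $1$ by (\ref{failure}). In case (b) it is at most $N^{2}$, and this case has probability at most $CNW\rme^{-c\delta^{2}/|v|}\leq N^{-2}$ for large $W$. Finally, (\ref{tau}) and $NW|v|^{3}\leq CL|\kappa|^{3}$ bound the last term by $CL|\kappa|^{3}\varepsilon^{-1}\delta^{-6}p^{4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition bound}]
Let $S_{j}=S(\frac{\pi}{4}(1-2^{-j}))$, and let $j_{*}$ be the smallest integer with $2^{j_{*}}\geq N^{1/10}$. For large $W$ and $j<j_{*}$, Lemma \ref{Lemma recursion} applies with $\delta=c_{1}\varepsilon2^{-j-2}$ and gives
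\begin{equation}
\label{recursion j}
S_{j}\leq2+C\,2^{6j}L|\kappa|^{3}\varepsilon^{-7}\log^{4}\big(2^{j}A^{2}(2+S_{j+1})\big)\;.
\end{equation}
One has $S_{j_{*}}\leq N^{2}\leq2^{20j_{*}}$ and $L|\kappa|^{3}\varepsilon^{-7}\leq A^{7}$. By downward induction, $S_{j}\leq C_{2}A^{8}2^{20j}$ for all $j\leq j_{*}$, provided the constant $C_{2}$ is large enough. Inserting the bound for $S_{1}$ in (\ref{recursion j}) with $j=0$ gives (\ref{main bound}).
\end{proof}

\subsection{Continuum and infinite volume limits}

From now on the constants may also depend on $Z_{0}$, on the points and weights in $Y$, and on the domain $D_{c}$.

On the circle, the $F^{W}$ are locally bounded by Proposition \ref{Proposition bound} and converge for $\kappa>0$. By Vitali's theorem they converge for $\Re\kappa>0$ to a holomorphic extension of $F$, which satisfies (\ref{main bound}). On $D_{c}$ one has $|\kappa|\leq C\varepsilon^{3}$, and therefore
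\begin{equation}
\label{bound Dc}
\log|F(\kappa)|\leq2+CL\varepsilon^{2}\log^{4}A\leq2+C(\varepsilon L)^{3/2}\;.
\end{equation}
This proves Theorem \ref{Theorem analytic} on the circle.

On the line, let $F_{L}$, $L=1,2,\ldots$, be the generating function on the circle $[-L/2,L/2)$ with the restriction of $Z_{0}$ as initial data. Then
\begin{equation}
\label{volume}
|F_{L}(\kappa)-F(\kappa)|\leq C\rme^{-cL^{2}}\qquad\text{for all }\kappa>0\;.
\end{equation}
To see this, use the same disorder in $(-L/2,L/2)$ for the lattice polymers on the line and on the circle. The paths which stay in this interval contribute equally to $Y$ in both models. The contribution of the other paths is nonnegative. Its mean does not depend on $\kappa$, and it is at most $C\rme^{-cL^{2}}$ by the Gaussian bound for the walk and the growth condition on $Z_{0}$. Since $\rme^{-Y}$ is Lipschitz for $Y\geq0$, (\ref{volume}) follows in the continuum limit.

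Let $\kappa\in D_{c}$ with $\arg\kappa=\pi/2-\alpha$, $0<\alpha<\pi/2$, so that $\varepsilon=\sin\alpha$. The case $\Im\kappa<0$ follows by conjugation. Consider the region
\begin{equation}
|\kappa|/2<|\kappa'|<2|\kappa|\;,\qquad0<\arg\kappa'<\pi/2-\alpha/2\;.
\end{equation}
There $\cos\arg\kappa'\geq\varepsilon/2$. The constant in (\ref{main bound}) is uniform in $L\geq1$ and in the initial data, so $\log|F_{L}(\kappa')|\leq2+C(\varepsilon L)^{3/2}$ as in (\ref{bound Dc}). In the variable $\log\kappa'$ the region is a rectangle with sides of order one. Seen from $\kappa$, the side $\arg\kappa'=0$ has harmonic measure at least $c\varepsilon$. The two constants theorem and (\ref{volume}) give
\begin{equation}
|F_{L+1}(\kappa)-F_{L}(\kappa)|\leq C\exp\big(-c\,\varepsilon L^{2}+C(\varepsilon L)^{3/2}\big)\;.
\end{equation}
For $L\geq L_{0}=\lceil1/\varepsilon\rceil$ one has $2\varepsilon L^{2}\geq(\varepsilon L)^{2}+L$, so the right hand side is at most $C\rme^{-cL}$. Moreover $|F_{L_{0}}(\kappa)|\leq C$ by (\ref{bound Dc}). Hence $F_{L}$ converges locally uniformly for $\Re\kappa>0$, and the limit is bounded on $D_{c}$. By (\ref{volume}) it extends $F$. This completes the proof of Theorem \ref{Theorem analytic}.

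\subsection{Summation over the number of replicas}

We fix $\kappa>0$ and set $\mathcal{F}(z)=F(\kappa/\varrho(z))/z$. For $\Re z\geq a>0$ one has $\Re\varrho(z)\geq a/2+|z|^{2/3}/4$, so $\kappa/\varrho(z)$ stays in some $D_{c}$. By Theorem \ref{Theorem analytic}, $\mathcal{F}$ belongs to the Hardy space $H^{2}$ of every half-plane $\Re z>a$. The Paley-Wiener theorem provides a function $B^{*}$ with
\begin{equation}
\label{PW}
\mathcal{F}(z)=\int_{0}^{\infty}\rme^{-zu}B^{*}(u)\,\rmd u\;,\qquad\rme^{-au}B^{*}(u)\in L^{2}(0,\infty)\quad\text{for all }a>0\;.
\end{equation}
Since $\mathcal{F}(1)=F(\kappa)$, Theorem \ref{Theorem sum} follows once we show that $B^{*}=B$ almost everywhere.

Let $u_{0}>0$ be fixed, let $z\to\infty$ along the real axis, and put $k=\lceil z/2\rceil$. By Taylor's formula for $\rme^{-Y}$ and by (\ref{moment bound}),
\begin{equation}
\label{Taylor}
\Big|z\mathcal{F}(z)-\sum_{n<k}\frac{(-1)^{n}}{n!}M_{n}\Big(\frac{\kappa}{\varrho(z)}\Big)\Big|\leq\frac{1}{k!}M_{k}\Big(\frac{\kappa}{\varrho(z)}\Big)\leq\frac{K^{k}}{k!}\;.
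\end{equation}
Cauchy's formula applied to (\ref{Borel moments}) shows that $M_{n}(\kappa/\varrho(z))/z=\int_{0}^{\infty}\rme^{-zu}\widehat{M}_{n}(u)\,\rmd u$ for $z>n$. By (\ref{Borel bound}), for $n<k$ the range $u>u_{0}$ contributes at most $4(K\rme^{u_{0}})^{n}\rme^{-zu_{0}}$ to this integral, which is summable against $1/n!$. On $[0,u_{0}]$ the terms $n\geq k$ of (\ref{B}) add up to $O((K\rme^{u_{0}})^{k}/k!)$. This error and (\ref{Taylor}) decay faster than any exponential in $z$. Therefore
\begin{equation}
\mathcal{F}(z)=\int_{0}^{u_{0}}\rme^{-zu}B(u)\,\rmd u+O(\rme^{-zu_{0}})\;.
\end{equation}
Comparing with (\ref{PW}), the function
\begin{equation}
\Delta(z)=\int_{0}^{u_{0}}\rme^{z(u_{0}-u)}\big(B^{*}(u)-B(u)\big)\,\rmd u
\end{equation}
is bounded on the positive real axis. It is entire, of exponential type, and bounded for $\Re z\leq0$. By the Phragm\'en-Lindel\"of principle in the two remaining quadrants it is bounded, hence constant. It tends to $0$ as $z\to-\infty$, so it vanishes. Thus $B^{*}=B$ on $[0,u_{0}]$ for every $u_{0}$, and Theorem \ref{Theorem sum} is proved.

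\section{The special case of a sharp wedge on the circle}
\label{Section circle}

Let $Z_{0}$ be the unit mass at $0$ on the circle of length $L$, and let $\psi_{n}(t,x;\kappa)$ be the moment (\ref{moments}), an entire function of $\kappa$. To use Theorem \ref{Theorem sum} we need $\psi_{n}$ for complex $\kappa$. It can be written without solving the Bethe equations, by combining the nested contours known on the line \cite{HO,BCo} with a sum over windings of the kind used for the exclusion process \cite{LSW}.

For $x_{1}\leq\ldots\leq x_{n}\leq x_{1}+L$ we extend the positions by $x_{i+n}=x_{i}+L$. Let $\mathcal{I}_{n}$ be the set of $n$-tuples of integers $i_{1}<\ldots<i_{n}$ which are distinct modulo $n$. We write $d_{ab}=\lfloor(i_{b}-i_{a})/n\rfloor$ and $k_{ab}=k_{a}-k_{b}$.

\begin{lemma}
\label{Lemma circle}
For $t>0$ and $\kappa\in\mathbb{C}$,
\begin{equation}
\label{psi}
\psi_{n}(t,x;\kappa)=\sum_{i\in\mathcal{I}_{n}}\int\prod_{a=1}^{n}\frac{\rmd k_{a}}{2\pi\rmi}\,\rme^{tk_{a}^{2}/2+x_{i_{a}}k_{a}}\prod_{a<b}\frac{k_{ab}}{k_{ab}-\kappa}\Big(\frac{k_{ab}+\kappa}{k_{ab}-\kappa}\Big)^{d_{ab}}\;,
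\end{equation}
where the contours are upward vertical lines with $\Re k_{a}>\Re k_{a+1}+|\kappa|$. The sum converges absolutely.
\end{lemma}

\begin{proof}
We may take $\Re k_{a}=-x_{i_{a}}/t-a(2|\kappa|+t^{-1/2})$. Then $|k_{ab}-\kappa|\geq d_{ab}L/t+t^{-1/2}$. For bounded $t$ and $\kappa$ the product over $a<b$ is therefore $1+O(\sqrt{t})$, uniformly in $i$, $x$ and $k$. The remaining factor integrates to $\prod_{a}(2\pi t)^{-1/2}\exp(-x_{i_{a}}^{2}/2t)$, and the integral of its modulus is larger only by a bounded factor. Hence the series converges, and likewise its derivatives, and it is entire in $\kappa$. As $t\to0$ it equals $1+O(\sqrt{t})$ times the product of the periodic heat kernels, so it has the correct initial value.

Each term solves the free heat equation. The sum is invariant under the map $x\mapsto(x_{2},\ldots,x_{n},x_{1}+L)$, which shifts all indices by one. It thus remains to check the boundary condition $(\partial_{x_{2}}-\partial_{x_{1}}+\kappa)\psi_{n}=0$ at $x_{1}=x_{2}$. A tuple $i$ contains one index $1+mn$ and one index $2+m'n$.

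If $m=m'$, these indices occupy adjacent places $a$, $a+1$, and the boundary operator cancels the pole at $k_{a,a+1}=\kappa$. The two contours can then be merged, and the integrand is antisymmetric in $k_{a},k_{a+1}$. The term vanishes.

If $m<m'$, let $a<b$ be their places. We pair $i$ with the tuple having $2+mn$ and $1+m'n$ at the same places. The exponent $d_{ab}$ decreases by one and all other exponents are unchanged. The boundary operator produces the factor $-(k_{ab}-\kappa)$ in the first term and $k_{ab}+\kappa$ in the second, so the two terms cancel.
\end{proof}

At coinciding points $x_{i}=x+L\lfloor(i-1)/n\rfloor$. Theorem \ref{Theorem sum} now gives, for all $\kappa,L,t,s>0$,
\begin{equation}
\label{circle formula}
\E\,\rme^{-sZ(t,x)}=\int_{0}^{\infty}\rmd u\,\rme^{-u}\sum_{n=0}^{\infty}\frac{(-s)^{n}}{n!}\int_{\mathcal{H}}\frac{\rmd z}{2\pi\rmi z}\,\rme^{uz}\,\psi_{n}\Big(t,x,\ldots,x;\frac{2\kappa}{z+z^{2/3}}\Big)\;,
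\end{equation}
with $\psi_{0}=1$ and $\psi_{n}$ given by (\ref{psi}). Only elementary functions appear, and the sums and integrals converge in the order written. For general initial data on the circle, $\psi_{n}(t,x,\ldots,x)$ has to be replaced by $\int\psi_{n}(t,y_{1}-x,\ldots,y_{n}-x)\prod_{j}Z_{0}(\rmd y_{j})$, by the symmetry of the propagator.

\section{Conclusions}

The propagator of the $\delta$-Bose gas, regarded as a function of the coupling, determines the space-time law of the KPZ equation through the single formula (\ref{main formula}). No solvable discretization has to be found for the given initial data or geometry, and no continuation in the number of particles has to be chosen. Since the propagator is entire in $\kappa$, even the repulsive gas contains the full information.

The term $z^{2/3}$ in $\varrho$ reflects the power of $\varepsilon$ in (\ref{main bound}). We do not know whether it can be dropped, in which case (\ref{main formula}) would be an ordinary Borel sum. A first step would be to bound $F$ on a disc tangent to the imaginary axis, as in the Nevanlinna-Sokal theorem \cite{S}.

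Formula (\ref{circle formula}) is not a Fredholm determinant, and the sum over $n$ involves strong cancellations for large $u$. We have not extracted long time asymptotics from it. Recovering the distributions of \cite{P16,BL} on the time scale $t\sim L^{3/2}$ will presumably require a rearrangement in terms of bound states. In the variable $u$ such a rearrangement starts from a convergent series.

\appendix
\section{Estimates for random walk bridges}
\label{Appendix bridges}

The exponential tilts of $q$ are proportional to $\rme^{-(x-\theta)^{2}/2}$. Up to integer translations they form a compact family. Hence their variance is bounded above and below, the rate function $\mathcal{J}$ of $q$ satisfies $c\leq\mathcal{J}''\leq C$, and the local limit theorem holds uniformly in $\theta$. Tilting to the mean $x/k$, one obtains for the $k$-step transition probability
\begin{equation}
\label{local limit}
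c\,k^{-1/2}\rme^{-k\mathcal{J}(x/k)}\leq q_{k}(x)\leq Ck^{-1/2}\rme^{-k\mathcal{J}(x/k)}\;,\qquad k\geq1\;,\;x\in\Z\;.
\end{equation}

\begin{proof}[Proof of Lemma \ref{Lemma bridge}]
Part (i) follows from $P(\gamma_{j}=z)=q_{j-a}(z-y)q_{b-j}(x-z)/q_{b-a}(x-y)$, from (\ref{local limit}), and from the strong convexity of $\mathcal{J}$.

Since $W\geq c\sqrt{N}$, part (i) implies that each residue of $\gamma_{j}$ modulo $W$ has probability at most $Cs^{-1/2}$. Let $\mathcal{L}$ be the number of times in $I$ at which two independent bridges coincide modulo $W$. Given their past, the mean number of future coincidences is at most $C\sqrt{|I|}$. By Khasminskii's argument $E\mathcal{L}^{k}\leq k!\,(C\sqrt{|I|})^{k}$, and so
\begin{equation}
\label{overlap}
E\,\rme^{\lambda\mathcal{L}}\leq1+C\lambda\sqrt{|I|}\qquad\text{for }0\leq\lambda\sqrt{|I|}\leq c\;.
\end{equation}

We turn to (ii). Let $\bar{P}$ be the law without the weight, which is a mixture of bridges. Write $\sum_{j}\chi_{j}(\gamma_{j})=\langle\chi,l\rangle$, where $l$ is the indicator of the path in $I\times\Z_{W}$. For each bridge $\|E\,l^{\otimes k}\|^{2}=E\mathcal{L}^{k}$. Expanding the exponential and using the Cauchy-Schwarz inequality with $\lambda=c/\sqrt{N}$,
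\begin{equation}
\label{exp moment}
E\,\rme^{\pm2\langle\chi,l\rangle}\leq\sum_{k}\frac{(4\Gamma)^{k/2}(E\mathcal{L}^{k})^{1/2}}{k!}\leq\rme^{2\Gamma/\lambda}\big(E\,\rme^{\lambda\mathcal{L}}\big)^{1/2}\leq C\rme^{C\sqrt{N}\Gamma}\;.
\end{equation}
The same bound then holds under $\bar{P}$.

If $\nu_{I}\geq k\geq1$, one of the two halves of $I$ contains at least $k/2$ disjoint intervals with increments larger than $R/2$. For the free walk this has probability at most $(2\rme^{-cR^{2}/|I|})^{k/2}$, by the strong Markov property and the exponential maximal inequality. By (\ref{local limit}), the increments on either half have under $\bar{P}$ a density at most $C\rme^{CW^{2}/|I|}$ with respect to the free walk. For $C_{0}$ large we conclude that $\bar{P}(\nu_{I}\geq k)\leq C\rme^{-ckR^{2}/N}$, and hence $E_{\bar{P}}(\rme^{\nu_{I}}-1)^{2}\leq C\rme^{-cR^{2}/N}$. The weighted mean of $\rme^{\nu_{I}}-1$ is at most
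\begin{equation}
E_{\bar{P}}\big[\rme^{\langle\chi,l\rangle}(\rme^{\nu_{I}}-1)\big]\,E_{\bar{P}}\,\rme^{-\langle\chi,l\rangle}\leq C\exp\big(C\sqrt{N}\,\Gamma-cR^{2}/N\big)\;,
\end{equation}
by (\ref{exp moment}) and the Cauchy-Schwarz inequality. This is at most $1$ for $C_{0}$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemma noise}]
For an interval $J$ with $|J|\leq\tau$, put $p_{J}=p\,(\tau/|J|)^{1/4}$. Then $p_{J}|v|\sqrt{|J|}=c_{0}\delta_{J}^{2}$. The weight $\omega_{J}(\gamma)$ is a Wick exponential, so the $k$-th chaos of $\varphi_{J}(y,x)$ has squared norm $|v|^{k}E\mathcal{L}^{k}/k!$. For $c_{0}$ small, (\ref{Nelson}) and (\ref{overlap}) give
\begin{equation}
\|\varphi_{J}(y,x)\|_{p_{J}}^{2}\leq E\,\rme^{p_{J}|v|\mathcal{L}}-1\leq Cc_{0}\delta_{J}^{2}\;.
\end{equation}
For the dyadic intervals $J=(i2^{k},(i+1)2^{k}]$ we define
\begin{equation}
\mathcal{A}_{J}=\frac{1}{|J|}\sum_{z\in\Z_{W}}\sum_{r\in\Z}\frac{|\varphi_{J}(z,z+r)|^{p_{J}}}{(1+|r|/R)^{2}}\;.
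\end{equation}
By Markov's inequality, $\mathcal{A}_{J}\leq(C\sqrt{c_{0}}\,\delta_{J})^{p_{J}}$ except with probability $CWR|J|^{-1}\rme^{-p_{J}}$. There are at most $N/|J|$ dyadic intervals of each length, so these probabilities add up to at most $CNWR\,\tau^{-2}\rme^{-p}$. We show that (\ref{good noise}) holds on the remaining event.

Let $I=(a,b]$ with $|I|\leq\tau$. We partition $I$ into the unit intervals at its ends and the maximal dyadic intervals $J=(a',b']$ such that $a'-a\geq|J|$ and $b-b'\geq|J|$. Each length occurs at most six times. Hence $\sum_{J}\delta_{J}\leq C\delta_{I}$, and $\sum_{J}1/p_{J}\leq1/2$ if $p_{0}$ is large. Put $\rho=\max(1,|x-y|/R)$. Under $P=P_{I}^{y,x}$,
\begin{equation}
\label{joint law}
P\big(\gamma_{a'}\equiv z\bmod W,\;\gamma_{b'}-\gamma_{a'}=r\big)\leq\frac{C\rho^{2}}{|J|\,(1+|r|/R)^{2}}\;.
\end{equation}
Indeed, the steps of a bridge are exchangeable, so (\ref{bridge bound}) bounds the probability of the increment $r$ by $C|J|^{-1/2}\rho^{2}(1+|r|/R)^{-2}$. Given the steps in $J$, the other steps form a bridge, and (\ref{bridge bound}) bounds the probability of the residue $z$ by $C|J|^{-1/2}$. For unit intervals the latter bound is trivial.

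By (\ref{joint law}), the norm of $\varphi_{J}(\gamma_{a'},\gamma_{b'})$ in $L^{p_{J}}(P)$ is at most $C\rho^{2/p_{J}}\sqrt{c_{0}}\,\delta_{J}$. The Markov property gives $1+\varphi_{I}=E_{P}\prod_{J}(1+\varphi_{J})$. Expanding the product and applying H\"older's inequality to each term,
\begin{equation}
|\varphi_{I}(y,x)|\leq\rho\,\Big(\prod_{J}\big(1+C\sqrt{c_{0}}\,\delta_{J}\big)-1\Big)\leq\rho\,\delta_{I}\;,
\end{equation}
provided $c_{0}$ is small enough.
\end{proof}

\begin{thebibliography}{99}
\bibitem{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. \textbf{56} (1986) 889.
\bibitem{K87} M. Kardar, Nucl. Phys. B \textbf{290} (1987) 582.
\bibitem{BC95} L. Bertini and N. Cancrini, J. Stat. Phys. \textbf{78} (1995) 1377.
\bibitem{TW} C. A. Tracy and H. Widom, J. Phys. A \textbf{41} (2008) 485204.
\bibitem{PS} S. Prolhac and H. Spohn, \textit{The propagator of the attractive delta-Bose gas in one dimension}, J. Math. Phys. \textbf{52} (2011) 122106, arXiv:1109.3404.
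\bibitem{HO} G. J. Heckman and E. M. Opdam, Ann. Math. \textbf{145} (1997) 139.
\bibitem{CLDR} P. Calabrese, P. Le Doussal and A. Rosso, Europhys. Lett. \textbf{90} (2010) 20002.
\bibitem{D} V. Dotsenko, Europhys. Lett. \textbf{90} (2010) 20003.
\bibitem{CLD} P. Calabrese and P. Le Doussal, Phys. Rev. Lett. \textbf{106} (2011) 250603.
\bibitem{IS} T. Imamura and T. Sasamoto, Phys. Rev. Lett. \textbf{108} (2012) 190603.
\bibitem{ACQ} G. Amir, I. Corwin and J. Quastel, Comm. Pure Appl. Math. \textbf{64} (2011) 466.
\bibitem{BCo} A. Borodin and I. Corwin, Probab. Theory Relat. Fields \textbf{158} (2014) 225.
\bibitem{BCS} A. Borodin, I. Corwin and T. Sasamoto, Ann. Probab. \textbf{42} (2014) 2314.
\bibitem{BCFV} A. Borodin, I. Corwin, P. Ferrari and B. Vet\H{o}, Math. Phys. Anal. Geom. \textbf{18} (2015) 20.
\bibitem{SS} T. Sasamoto and H. Spohn, Nucl. Phys. B \textbf{834} (2010) 523.
\bibitem{BD} \'E. Brunet and B. Derrida, Phys. Rev. E \textbf{61} (2000) 6789.
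\bibitem{P16} S. Prolhac, Phys. Rev. Lett. \textbf{116} (2016) 090601.
\bibitem{BL} J. Baik and Z. Liu, Comm. Pure Appl. Math. \textbf{71} (2018) 747.
\bibitem{BLL} J. Baik, Y. Liao and Z. Liu, \textit{Periodic KPZ fixed point with general initial conditions}, arXiv:2603.01964.
\bibitem{P24} S. Prolhac, \textit{KPZ fluctuations in finite volume}, arXiv:2401.15016.
\bibitem{GK} Y. Gu and T. Komorowski, \textit{Some recent progress on the periodic KPZ equation}, arXiv:2408.14174.
\bibitem{T} L.-C. Tsai, \textit{Stochastic heat flow by moments}, arXiv:2410.14657.
\bibitem{Pa} S. Parekh, \textit{Moment-based approach for two erratic KPZ scaling limits}, arXiv:2411.06571.
\bibitem{EMS} J.-P. Eckmann, J. Magnen and R. S\'en\'eor, Commun. Math. Phys. \textbf{39} (1975) 251.
\bibitem{S} A. D. Sokal, J. Math. Phys. \textbf{21} (1980) 261.
\bibitem{BMMRY} A. J. Bray, T. McCarthy, M. A. Moore, J. D. Reger and A. P. Young, Phys. Rev. B \textbf{36} (1987) 2212.
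\bibitem{I} Yu. S. Ilyashenko, \textit{Finiteness Theorems for Limit Cycles}, Amer. Math. Soc., 1991.
\bibitem{E} J. \'Ecalle, \textit{Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac}, Hermann, 1992.
\bibitem{BoD} M. Bou\'e and P. Dupuis, Ann. Probab. \textbf{26} (1998) 1641.
\bibitem{BG} N. Barashkov and M. Gubinelli, Duke Math. J. \textbf{169} (2020) 3339.
\bibitem{G} M. Gubinelli, J. Funct. Anal. \textbf{216} (2004) 86.
\bibitem{FPM} D. Feyel, A. de La Pradelle and G. Mokobodzki, Electron. Commun. Probab. \textbf{13} (2008) 24.
\bibitem{R} J. L. Rubio de Francia, Amer. J. Math. \textbf{106} (1984) 533.
\bibitem{N} E. Nelson, J. Funct. Anal. \textbf{12} (1973) 211.
\bibitem{AKQ} T. Alberts, K. Khanin and J. Quastel, Ann. Probab. \textbf{42} (2014) 1212.
\bibitem{CSZ} F. Caravenna, R. Sun and N. Zygouras, J. Eur. Math. Soc. \textbf{19} (2017) 1.
\bibitem{LSW} Z. Liu, A. Saenz and D. Wang, Commun. Math. Phys. \textbf{379} (2020) 261.
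\end{thebibliography}

\end{document}
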